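# The sharp diffusivity threshold for the layered shallow water approximation of stratified hydrostatic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adim, Bianchini and Duchêne justified the bilayer shallow water system as an approximation of the hydrostatic Euler equations with thickness diffusivity $\kappa$. For data at distance $\delta$ from a bilayer state, measured in $L^1$ in the vertical variable, their error bound is $\delta e^{C/\kappa}$, and their proof needs $\delta$ to be exponentially small in $1/\kappa$. We prove an error bound $C\delta$, in a weaker Sobolev norm and with $C$ independent of $\kappa$, whenever $\delta\le c(\kappa\log(2/\kappa))^\alpha$. Here $\alpha=3/2$ for stable stratifications and $\alpha=2$ for arbitrary density profiles. Both thresholds are optimal up to the constant $c$.

## 1. Introduction

### 1.1 The problem and previous results

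In isopycnal coordinates $(x,r)\in\mathbb R\times I$, $I=(-1,0)$, the hydrostatic Euler equations with Gent–McWilliams diffusivity $\kappa\in(0,1]$ [GM] read

$$
h_t+(hu)_x=\kappa h_{xx},\qquad u_t+vu_x+Kh_x=0,\qquad v:=u-\kappa h_x/h, \tag{1}
$$

$$
(Kg)(r)=\int_{-1}^r g\,dr'+\frac1{\rho(r)}\int_r^0\rho g\,dr'.
$$

Here $\rho(r)$ is the density, $h>0$ the total infinitesimal thickness, and $u$ the total horizontal velocity. Solutions that are piecewise constant in $r$ are the solutions of the multilayer shallow water system. The question is whether they describe nearby flows, such as flows with a pycnocline of small thickness $\delta$.

To my knowledge, the best previous result is that of Adim, Bianchini and Duchêne [ABD, Theorem 4.1]. For data $\delta$-close in $L^1_r$ to hyperbolic bilayer data, they prove existence on a time interval $[0,T]$ independent of $\kappa$, with stability constant $Ce^{CT/\kappa}$. They assume $\delta\le\delta_0(\kappa)$, and their proof gives $\delta_0$ of order $e^{-CT/\kappa}$. It therefore needs $\kappa\gtrsim1/|\log\delta|$.

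The estimates of [BD, Ad] for smooth and many-layer stratifications give a lifespan of order $\kappa$ for data of size one. Without diffusivity, the hydrostatic Euler–Boussinesq equations are ill-posed near certain stratified shear flows [BCE]. For the non-hydrostatic equations, the sharp stratification limit was justified by James [J] for travelling waves and by Fradin [F] for the linearized problem without shear. Fradin also gives numerical evidence that the limit fails with shear.

We determine how much diffusivity the limit requires for (1). It is of order $\delta^{2/3}/|\log\delta|$ for stable stratifications, and of order $\delta^{1/2}/|\log\delta|$ for the arbitrary density profiles allowed in [ABD].

### 1.2 Hypotheses

Let $\Lambda=(1-\partial_x^2)^{1/2}$. If $f-\bar f\in H^\tau(\mathbb R)$ for a constant $\bar f$, put
$$\|f\|_\tau^2=\bar f^{\,2}+\|\Lambda^\tau(f-\bar f)\|_{L^2}^2.$$
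We write $\|f\|_{p,\tau}$ for the $L^p(I)$ norm of $r\mapsto\|f(\cdot,r)\|_\tau$. All thicknesses have $\bar h=1$, and the background velocities $\bar u(r)$ do not depend on time.

Fix $s>3/2$, $M\ge1$ and $T_0>0$. Partition $I$ into intervals $I_1,\dots,I_N$, numbered from the top, of length at least $1/M$. Call a function *layered* if it is constant in $r$ on each $I_j$. Let $\Pi$ be the projection onto layered functions given by averaging over each $I_j$.

**(H1)** $(\rho_*,h_*,u_*)$ is a layered solution of (1) on $[0,T_0]$ with $M^{-1}\le\rho_*\le M$, $h_*\ge M^{-1}$ and $\|(h_*,u_*)\|_{\infty,s+3}\le M$. Its pressure operator is denoted $K_*$.

**(H2)** There is $\lambda(t,x)$ with $\|\lambda\|_{W^{1,\infty}([0,T_0]\times\mathbb R)}\le M$ such that, for all $(t,x)$ and all layered $f,g:I\to\mathbb R$,
$$
Q(f,g):=\int_I\rho_*\big[fK_*f+2(u_*-\lambda)fg+h_*g^2\big]dr\ \ge\ \frac1M\int_I(f^2+g^2)\,dr .
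$$

**(H3)** The data $(\rho,h^0,u^0)$ satisfy $M^{-1}\le\rho\le M$, $h^0\ge M^{-1}$ and
$$\|(h^0,\kappa^{1/2}h^0_x)\|_{\infty,s+1}+\|u^0\|_{\infty,s+2}\le M .$$
Moreover $\int_I d(r)\,dr\le\delta$, where
$$d(r):=|\rho-\rho_*|(r)+\|(h^0-h_*|_{t=0},\,u^0-u_*|_{t=0})(\cdot,r)\|_{s+1}.$$

For $N=2$ this is the setting of [ABD, Theorem 4.1]. We have made explicit the bounds on $1/h^0$ and $\bar u$, which appear there in the local existence theorem.

Indeed, take bilayer data with values in a compact subset of the low-shear hyperbolic region, with $(h_*,u_*,\kappa\partial_xh_*)$ bounded in $H^{s+3}$. By [ABD, Proposition 2.7], the solution satisfies (H1) and stays in such a compact set, with $M$ and $T_0$ independent of $\kappa$. By [ABD, Lemma 2.3], there is a smooth function $\lambda$ of the state for which their symmetrizer $\mathsf S^\lambda$ is positive definite. Up to a positive factor, $Q$ is the quadratic form of $\mathsf S^\lambda$ at $(|I_1|f_1,|I_2|f_2,g_1,g_2)$, so (H2) holds.

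For $N\ne2$ we take (H1) and (H2) as assumptions.

### 1.3 New results

**Theorem 1 (stability).** Let $\max(3/2,s-1)<\sigma\le s$ and $\nu=(s-\sigma)/2$. There are $T,c_0,C>0$, depending only on $s,\sigma,M,T_0$, with the following property. Assume (H1)–(H3). Put $\alpha=3/2$ if $\rho$ is nonincreasing and $\alpha=2$ otherwise, and suppose that

$$
L:=\frac{\delta^{1/\alpha}}{\kappa}\le
\begin{cases}c_0\log(2/\kappa)&\text{if }\sigma<s,\\ c_0&\text{if }\sigma=s.\end{cases} \tag{2}
$$

Then the solution of (1) exists on $[0,T]$, with $h\ge1/C$ and $\|(h,u)\|_{\infty,\sigma}\le C$. For $t\le T$ and almost every $r$,

$$
\|(u-u_*)(t,r)\|_{\sigma-1}+\|(h-h_*)(t,r)\|_{\sigma-2}\le C\big(d(r)+\delta\big),\qquad \|\Pi h-h_*\|_{\infty,\sigma-1}\le C\delta, \tag{3}
$$

$$
\|(h-h_*,u-u_*)(t,r)\|_{\sigma}\le C\,d(r)+C\,\delta\,\kappa^{\nu-\alpha}e^{CLt}. \tag{4}
$$

With $\sigma=s$, which is the norm used in [ABD], the factor $e^{CT/\kappa}$ is replaced by $\kappa^{-\alpha}$. In (3) there is no dependence on $\kappa$. In particular, the errors on the layer depths and the $L^1_rL^2_x$ error on the velocity are $O(\delta)$.

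**Theorem 2 (optimality).** Fix a bilayer at rest: $N=2$, $h_*=1$, $u_*=0$, and $\rho_*=\rho_j$ on $I_j$ with $0<\rho_1<\rho_2$. Let $s>3/2$ and $\alpha\in\{3/2,2\}$. There are $M,c_1,\delta_1>0$ such that, for all $\kappa\in(0,1]$, $\delta\in(0,\delta_1]$ and $T>0$, there are smooth data with the following properties:

- (H1)–(H3) hold, and $\rho'<0$ if $\alpha=3/2$;
- the solution of (1) exists on $[0,T]$ and satisfies

$$
\|u(t)-u_*\|_{1,0}\ \ge\ \|u(t)-\bar u\|_{1,0}\ \ge\ c_1\,\delta^2\kappa^{s+2}\exp\big(c_1t\,\delta^{1/\alpha}/\kappa\big). \tag{5}
$$

Take $\delta=(A\kappa\log(2/\kappa))^\alpha$ with $c_1AT>s+6$, and let $\kappa\to0$. Then $\delta\to0$, but since $\delta\ge\kappa^2$, the error at time $T$ tends to infinity. So the exponents and the logarithm in the first case of (2) are optimal, however large $s$ is and however small $T$ is.

This optimality concerns the two classes of data as a whole, in Sobolev norms on the line. The solutions in Theorem 2 are long wave packets of small amplitude, and particular profiles may have better thresholds.

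### 1.4 Method and credit

We take three ingredients from [ABD]: the refined approximate solution, the symmetrizer $Q$, and the simultaneous use of the velocities $u$ and $v$. The last goes back to the Bresch–Desjardins entropy; see [BDZ].

In [ABD], the symmetrizer is applied only to the bilayer system. The main new step here is an energy inequality for the continuous system (Proposition 5), in which $Q$ couples the *layer averages* of the thickness error with the *full* velocity errors. Every term that is singular in $\kappa$ then carries a factor $\delta$. We close this inequality with an estimate on each isopycnal, and the balance between the two estimates produces $\alpha$.

## 2. Preliminaries

We use the standard estimates [La, Appendix B]

$$
\begin{aligned}
\|fg\|_\tau&\le C\|f\|_\theta\|g\|_\tau&&(\theta>\tfrac12,\ |\tau|\le\theta),\\
\|[\Lambda^\tau,f]g\|_{L^2}&\le C\|f\|_\theta\|g\|_{\tau-1}&&(\theta>\tfrac32,\ -\tfrac12\le\tau\le\theta,\ \bar g=0).
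\end{aligned} \tag{6}
$$

Also, for $\theta>1/2$, $\|1/h\|_\theta$ is bounded in terms of $\|h\|_\theta$ and $\inf h>0$.

If $g_t+Ug_x-\kappa'g_{xx}=G$ with $\kappa'\ge0$, the commutator estimate gives, in the same range of indices,

$$
\tfrac12\tfrac d{dt}\|g\|_\tau^2+\kappa'\|g_x\|_\tau^2\le C\|U\|_\theta\|g\|_\tau^2+(G,g-\bar g)_{H^\tau}. \tag{7}
$$

On each isopycnal, (1) has the form

$$
h_t+(hu)_x=\kappa h_{xx},\qquad u_t+vu_x+F=0,\qquad v=u-\kappa h_x/h. \tag{8}
$$

We quote two existence results.

**Fact A** [ABD, Proposition 3.2]. Let $3/2<\theta\le s+2$ and $M^{-1}\le\rho\le M$. Suppose that $\|(h^0,u^0)\|_{\infty,s+2}<\infty$, $\|(h^0,u^0)\|_{\infty,\theta}\le B$ and $h^0\ge1/B$. Then (1) has a unique solution, bounded in $\|\cdot\|_{\infty,s+2}$ and with $h\ge1/(2B)$, for a time depending only on $s,\theta,M,B,\kappa$.

**Fact B** [ABD, Proposition 3.6, with index $s+2$]. Under (H1) and (H3), there are $T\in(0,T_0]$ and $C$, depending only on $s,M,T_0$, such that (8) with the prescribed force $\tilde F=K\partial_xh_*$ and data $(h^0,u^0)$ has a solution $(\tilde h,\tilde u)$ on $[0,T]$ with
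$$\|\tilde h\|_{\infty,s+1}+\kappa^{1/2}\|\tilde h\|_{\infty,s+2}+\|\tilde u\|_{\infty,s+2}\le C.$$

For fixed $\kappa$, all solutions below are bounded in $\|\cdot\|_{\infty,s+2}$ on compact subintervals of their lifespan. This justifies the energy identities we use, which involve $(h,u)$ at indices at most $s+1$ and $v$ at indices at most $s$. By the equations and interpolation, $(h,u,v)$ is continuous in time for $\|\cdot\|_{\infty,s}$.

### The pressure operator

The operator $\rho K$ has the symmetric kernel $\rho(\max(r,r'))$. Hence $K_*$ is self-adjoint on $L^2(\rho_*dr)$, and
$$K_*=\Pi K_*=K_*\Pi .$$

**Lemma 3.** For almost every $r$, we have $\|Kg(r)\|_\tau\le C\|g\|_{1,\tau}$ and

$$
\|(K-K_*)g(r)\|_\tau\le C\,d(r)\|g\|_{1,\tau}+C\delta\|g\|_{\infty,\tau}. \tag{9}
$$

If $\rho$ is nonincreasing, then also

$$
\|Kg\|_{\infty,\tau}\le C\|\Pi g\|_{\infty,\tau}+C\delta\|g\|_{\infty,\tau}. \tag{10}
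$$

*Proof.* The first bound is immediate, and (9) follows from
$$
(K-K_*)g(r)=\Big(\frac1{\rho(r)}-\frac1{\rho_*(r)}\Big)\int_r^0\rho_*g+\frac1{\rho(r)}\int_r^0(\rho-\rho_*)g .
$$

Let $\rho$ be nonincreasing and $r\in I_j$. Since $\rho-\rho_*$ is monotone on $I_j$, there is an endpoint $e$ of $I_j$ such that $|\rho-\rho_*|\ge|\rho-\rho_*|(r)$ between $r$ and $e$. Thus
$$|r-e|\,|\rho-\rho_*|(r)\le\delta.$$
In the formula above, write $\int_r^0\rho_*g=\int_r^e\rho_*g+\int_e^0\rho_*\Pi g$. Together with $K_*g=K_*\Pi g$, this gives (10). ∎

### Comparison on one isopycnal

**Lemma 4.** Let $\theta>3/2$, $1/2\le\tau\le\theta$ and $\theta'=\max(\theta,\tau+1)$. Let $(h,u)$ and $(\tilde h,\tilde u)$ be any two solutions of (8), with forces $F$ and $\tilde F$, such that
$$h,\tilde h\ge1/B,\qquad \|(h,u,v)\|_\theta+\|(\tilde h,\tilde u,\tilde v)\|_{\theta'}\le B.$$
Set $(\eta,w,y,\Phi)=(h-\tilde h,u-\tilde u,v-\tilde v,F-\tilde F)$ and
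$$
n_\tau^2=\|w\|_\tau^2+\|y\|_\tau^2+\kappa\|\eta\|_\tau^2,\qquad m_\tau^2=\|w\|_\tau^2+\|\eta\|_{\tau-1}^2+\kappa\|\eta\|_\tau^2 .
$$
Then, with $C$ depending only on $\theta,\tau,B$,

$$
\kappa\|\eta\|_{\tau+1}\le Cn_\tau,\qquad \|w-y\|_{\tau-1}\le C\kappa\|\eta\|_\tau,\qquad \kappa\tfrac d{dt}\|\eta\|_\tau^2\le Cn_\tau^2, \tag{11}
$$

$$
n_\tau(t)\le e^{Ct}\Big(n_\tau(0)+C\int_0^t\|\Phi\|_\tau\Big),\qquad m_\tau(t)\le e^{Ct}\Big(m_\tau(0)+C\int_0^t\|\Phi\|_\tau\Big). \tag{12}
$$

*Proof.* The mass equation is $(\log h)_t+v(\log h)_x+v_x=0$. Differentiating it in $x$ and using $v=u-\kappa(\log h)_x$ gives
$$v_t+v^\sharp v_x-\kappa v_{xx}+F=0,\qquad v^\sharp:=2v-u.$$
Subtracting the equations for the two solutions, and using $\kappa h_x=h(u-v)$, we get

$$
\begin{aligned}
\eta_t+\tilde u\eta_x-\kappa\eta_{xx}&=-\tilde u_x\eta-(hw)_x,\\
w_t+vw_x&=-y\tilde u_x-\Phi,\\
y_t+v^\sharp y_x-\kappa y_{xx}&=-(2y-w)\tilde v_x-\Phi,\\
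\kappa\eta_x&=h(w-y)+\kappa\eta\,\tilde h_x/\tilde h .
\end{aligned} \tag{13}
$$

By (6), multiplication by $h$, $1/h$, $\tilde u_x$, $\tilde v_x$ or $\tilde h_x/\tilde h$ is bounded for $\|\cdot\|_\tau$ and for $\|\cdot\|_{\tau-1}$. The last line of (13) therefore gives the first two bounds in (11). It also gives
$$\|y\|_\tau\le\|w\|_\tau+C\kappa\|\eta\|_\tau+C\kappa\|\eta_x\|_\tau.$$

Applying (7) and Young's inequality to the other three lines,
$$
\begin{aligned}
\kappa\tfrac d{dt}\|\eta\|_\tau^2+\kappa^2\|\eta_x\|_\tau^2&\le C\big(\kappa\|\eta\|_\tau^2+\|w\|_\tau^2\big),\\
\tfrac d{dt}\|\eta\|_{\tau-1}^2&\le C\big(\|\eta\|_{\tau-1}^2+\|w\|_\tau^2\big),\\
\tfrac d{dt}\|g\|_\tau^2&\le C\|g\|_\tau\big(\|w\|_\tau+\|y\|_\tau+\|\Phi\|_\tau\big)\qquad(g=w,\,y).
\end{aligned}
$$
This proves the last bound in (11), and $\frac d{dt}n_\tau^2\le Cn_\tau^2+Cn_\tau\|\Phi\|_\tau$.

The same inequality holds for $m_\tau$. To see this, insert the bound on $\|y\|_\tau$ in the inequality for $w$, and absorb $C\kappa\|w\|_\tau\|\eta_x\|_\tau$ using the term $\kappa^2\|\eta_x\|_\tau^2$. Gronwall's lemma gives (12). ∎

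## 3. The energy inequality

In Sections 3 and 4, the constants $c,C>0$ depend only on $s,\sigma,M,T_0$. In particular they do not depend on $\kappa$, $\delta$ or $c_0$. We take $c_0$ so small that (2) implies $\delta\le\kappa$. Put $\omega(r)=d(r)+\delta$. Then
$$\omega\le C,\qquad \|\omega\|_{L^1}\le2\delta,\qquad \|\omega\|_{L^2}\le C\kappa^{1/2}.$$

Let $T$ and $(\tilde h,\tilde u)$ be given by Fact B. The maximum principle gives $\tilde h\ge c$. Since $\tilde u-\tilde v=\kappa\tilde h_x/\tilde h$,

$$
\|\tilde u-\tilde v\|_{\infty,s}\le C\kappa,\qquad \|\tilde u-\tilde v\|_{\infty,s+1}\le C\kappa^{1/2}. \tag{14}
$$

Apply the estimate for $m_\tau$ in Lemma 4 to $(\tilde h,\tilde u)$ and $(h_*,u_*)$, in this order, with $\theta=\tau=s+1$. By (9), the forces differ by at most $C\omega(r)$ in $H^{s+1}$. Thus

$$
\|(\tilde u-u_*)(r)\|_{s+1}+\|(\tilde h-h_*)(r)\|_s+\kappa^{1/2}\|(\tilde h-h_*)(r)\|_{s+1}\le C\omega(r). \tag{15}
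$$

By interpolation, for $\tau\le s$,

$$
\|K(\tilde h-h_*)_x\|_{\infty,\tau}\le C\|\tilde h-h_*\|_{1,\tau+1}\le Cf_\tau,\qquad f_\tau:=\delta\,\kappa^{-(\tau+1-s)_+/2}. \tag{16}
$$

Now let $(h,u)$ be the solution of (1). Define $\eta,w,y,\Phi$ and $n_\tau(t,r)$ as in Lemma 4, comparing $(h,u)$ with $(\tilde h,\tilde u)$. Then $\eta,w,y$ have no constant part and vanish at $t=0$, and
$$\Phi=K\eta_x+K(\tilde h-h_*)_x .$$

We work on an interval $[0,T']\subset[0,T]$ on which

$$
\|n_\sigma\|_{L^2(I)}\le\kappa,\qquad \|n_\sigma\|_{L^\infty(I)}\le c_2\kappa^{1/2}. \tag{17}
$$

Here $c_2\le1$ is fixed so small that the second condition implies $h\ge\tilde h/2$. Under (17) we have $\|(h,u,v)\|_{\infty,\sigma}\le C$, so Lemma 4 applies with $\theta=\sigma$. Moreover, (14), (15) and (17) give

$$
\|(h-h_*,\ v-u_*,\ v^\sharp-u_*)\|_{2,\sigma}\le C\kappa^{1/2}. \tag{18}
$$

Let $\tau\in\{\sigma-1,s-1,\sigma\}$, so that $1/2<\tau\le\sigma$. Write $\langle f,g\rangle=\iint\rho_*fg\,dx\,dr$, with norm $|\cdot|$. Set
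$$\zeta=\Pi\eta,\qquad (Z,W,Y)=\Lambda^\tau(\zeta,w,y),$$
$$
E_\tau=\frac12\int_{\mathbb R}\big[Q(Z,W)+Q(Z,Y)\big]dx+\kappa\|\eta\|_{2,\tau}^2,\qquad D_\tau=\kappa\big(|Z_x|^2+|Y_x|^2\big).
$$

For layered $f$ and arbitrary $g$,
$$Q(f,g)=Q(f,\Pi g)+\int_I\rho_*h_*(g-\Pi g)^2dr.$$
So $Q$ is coercive on such pairs, and

$$
E_\tau\asymp\|\zeta\|_{2,\tau}^2+\|n_\tau\|_{L^2(I)}^2,\qquad \kappa\int Q(Z_x,Y_x)\,dx\ge cD_\tau . \tag{19}
$$

We will also use that all $L^p(I)$ norms are equivalent on layered functions.

**Proposition 5.** Under (17),

$$
\frac{dE_\tau}{dt}+cD_\tau\le CE_\tau+Cf_\tau^2+C\delta\Big(E_\tau^{1/2}\|\eta\|_{\infty,\tau+1}+\|n_\tau\|_{L^\infty(I)}\|\eta\|_{2,\tau+1}\Big). \tag{20}
$$

*Proof.* We drop the index $\tau$ from $E$ and $D$.

*Step 1: the equations.* We claim that

$$
\begin{aligned}
Z_t+u_*Z_x+h_*\Pi Y_x&=R_1,\\
W_t+vW_x+K_*Z_x&=R_2-\Lambda^\tau\mathcal R,\\
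Y_t+v^\sharp Y_x+K_*Z_x-\kappa Y_{xx}&=R_3-\Lambda^\tau\mathcal R,\\
h_*\Pi(W-Y)&=\kappa Z_x+G,
\end{aligned} \tag{21}
$$

where $\mathcal R=(K-K_*)\eta_x+K(\tilde h-h_*)_x$ and

$$
\begin{gathered}
|R_1|\le C\big(E^{1/2}+D^{1/2}+\delta\|\eta\|_{\infty,\tau+1}\big),\\
|R_2|+|R_3|\le CE^{1/2},\qquad |G|\le C\kappa^{1/2}E^{1/2}.
\end{gathered} \tag{22}
$$

The second and third equations, with the bounds on $R_2$ and $R_3$, follow from (13), (6) and $\Phi=K_*\zeta_x+\mathcal R$.

For the first equation, average $\eta_t+(\tilde v\eta+hy)_x=0$ over the layers:
$$
\begin{aligned}
\zeta_t+u_*\zeta_x+h_*\Pi y_x=-\zeta\,\partial_xu_*-\Pi\Big[&((\tilde u-u_*)\eta)_x+((\tilde v-\tilde u)\eta)_x\\
&+(h-h_*)y_x+\tilde h_xy+\eta_xy\Big].
\end{aligned}
$$
We bound the five terms in brackets using (6), (11) and Hölder's inequality in $r$:
$$
\begin{aligned}
\|((\tilde u-u_*)\eta)_x\|_{1,\tau}&\le C\delta\|\eta\|_{\infty,\tau+1}&&\text{by (15)},\\
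\|((\tilde v-\tilde u)\eta)_x\|_{1,\tau}&\le C\kappa\|\eta\|_{2,\tau+1}+C\kappa^{1/2}\|\eta\|_{2,\tau}\le CE^{1/2}&&\text{by (14)},\\
\|(h-h_*)y_x\|_{1,\tau}&\le C\kappa^{1/2}\|y_x\|_{2,\tau}\le CD^{1/2}&&\text{by (18)},\\
\|\tilde h_xy\|_{1,\tau}&\le CE^{1/2}&&\text{by Fact B},\\
\|\eta_xy\|_{1,\tau}&\le C\|\eta\|_{2,\tau+1}\|y\|_{2,\sigma}\le CE^{1/2}&&\text{by (17)}.
\end{aligned}
$$
Applying $\Lambda^\tau$ adds the commutators $[\Lambda^\tau,u_*]\zeta_x$ and $[\Lambda^\tau,h_*]\Pi y_x$, which are $O(E^{1/2})$. This proves the bound on $R_1$.

Averaging the last line of (13) gives the fourth equation, with
$$G=-[\Lambda^\tau,h_*]\Pi(w-y)-\Lambda^\tau\Pi\big[(h-h_*)(w-y)+(\tilde u-\tilde v)\eta\big].$$
By (6), (11), (14) and (18),
$$|G|\le C\kappa\|\eta\|_{2,\tau}+C\kappa^{1/2}\|w-y\|_{2,\tau}\le C\kappa^{1/2}E^{1/2}.$$

*Step 2: the principal terms.* Put $\beta=u_*-\lambda$, which is layered. Write $\equiv$ for equality up to $O(E+E^{1/2}D^{1/2})$.

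By (11), the time derivative of $\kappa\|\eta\|_{2,\tau}^2$ is at most $CE$. Since $\partial_th_*$ and $\partial_t\beta$ are bounded, the derivative of the rest of $E$ is

$$
\equiv\langle2K_*Z+\beta(W+Y),Z_t\rangle+\langle\beta Z+h_*W,W_t\rangle+\langle\beta Z+h_*Y,Y_t\rangle . \tag{23}
$$

Insert the first three equations of (21), leaving their right-hand sides for Step 3. The resulting terms form six groups:
$$
\begin{aligned}
J_1&=-2\langle K_*Z,u_*Z_x\rangle-2\langle\beta Z,K_*Z_x\rangle,\\
J_2&=-\langle h_*W,vW_x\rangle-\langle h_*Y,v^\sharp Y_x\rangle,\\
J_3&=-\langle\beta(W+Y),u_*Z_x\rangle-\langle\beta Z,vW_x+v^\sharp Y_x\rangle,\\
J_4&=-2\langle K_*Z,h_*\Pi Y_x\rangle-\langle h_*(W+Y),K_*Z_x\rangle,\\
J_5&=-\langle\beta(W+Y),h_*\Pi Y_x\rangle,\\
J_6&=\kappa\langle\beta Z+h_*Y,Y_{xx}\rangle .
\end{aligned}
$$
All coefficients are bounded in $W^{1,\infty}_x$, uniformly in $r$. We integrate by parts in $x$.

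Since $K_*$ is self-adjoint and $\lambda$ does not depend on $r$,
$$J_1=-\iint\rho_*(2\beta+\lambda)\,\partial_x(ZK_*Z)\,dx\,dr\equiv0 .$$
Likewise $J_2\equiv0$. Next,
$$J_3\equiv\langle\beta Z_x,(v-u_*)W+(v^\sharp-u_*)Y\rangle.$$
As $Z_x$ is layered, (18) bounds this by $C\kappa^{1/2}|Z_x|E^{1/2}$. Hence $J_3\equiv0$.

The functions $K_*Z$, $h_*$ and $\beta$ are layered, and $\langle\beta\Pi Y,h_*\Pi Y_x\rangle\equiv0$. Therefore
$$
\begin{gathered}
J_4\equiv-\langle K_*Z_x,h_*\Pi(W-Y)\rangle,\qquad J_5\equiv-\langle\beta Y_x,h_*\Pi(W-Y)\rangle,\\
J_6\equiv-\kappa\langle\beta Z_x+h_*Y_x,Y_x\rangle .
\end{gathered}
$$
By the fourth equation of (21),
$$
J_4+J_5+J_6\equiv-\kappa\int Q(Z_x,Y_x)\,dx-\langle K_*Z_x+\beta Y_x,G\rangle.
$$
The first term is at most $-cD$ by (19). The second is $\equiv0$ by (22).

*Step 3: the sources.* By (22), the terms $R_1,R_2,R_3$ contribute to (23) at most
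$$C\big(E+E^{1/2}D^{1/2}+\delta E^{1/2}\|\eta\|_{\infty,\tau+1}\big).$$
By (9) and (16), the term $\mathcal R$ contributes at most
$$
C\int_I\big(E^{1/2}+n_\tau(r)\big)\big(d(r)\|\eta\|_{1,\tau+1}+\delta\|\eta\|_{\infty,\tau+1}+f_\tau\big)\,dr .
$$
Since $\int d\le\delta$, $\int n_\tau\le CE^{1/2}$ and $\int n_\tau d\le\delta\|n_\tau\|_{L^\infty}$, this is bounded by the right-hand side of (20). Young's inequality absorbs the terms $E^{1/2}D^{1/2}$. ∎

## 4. Proof of Theorem 1

**Step 1: the growth rate.** Assume (17), and let $S(t)=\int_0^t\|\Phi\|_{\infty,\tau}$. By (12), $\|n_\tau\|_{L^\infty}\le CS$. By (11),
$$\|\eta\|_{\infty,\tau+1}\le C\kappa^{-1}S,\qquad \|\eta\|_{2,\tau+1}\le C\kappa^{-1}E_\tau^{1/2}.$$
So (20) becomes
$$E_\tau'+cD_\tau\le CE_\tau+Cf_\tau^2+C\delta\kappa^{-1}E_\tau^{1/2}S .$$
Lemma 3, (16) and $\delta\le\kappa$ give
$$
S'\le\begin{cases}C\big(\kappa^{-1}E_\tau^{1/2}+f_\tau\big)&\text{for every }\rho,\\ C\big(\kappa^{-1/2}D_\tau^{1/2}+S+f_\tau\big)&\text{for nonincreasing }\rho.\end{cases}
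$$

Set
$$\varepsilon=\kappa+\delta^{1/\alpha}=\kappa(1+L)\le2,\qquad \mu=\varepsilon^{\alpha-1},\qquad \mathcal F=E_\tau+\mu^2S^2.$$
Since $\delta\le\varepsilon^\alpha$,

$$
\frac{\delta}{\kappa\mu}\le1+L, \tag{24}
$$

and hence $\delta\kappa^{-1}E_\tau^{1/2}S\le(1+L)\mathcal F$.

It remains to bound the singular part of $\mu^2SS'$. If $\alpha=2$, then $\mu=\varepsilon$, and
$$\mu^2S\,\kappa^{-1}E_\tau^{1/2}\le(1+L)\mathcal F.$$
If $\alpha=3/2$, then $\mu^2=\varepsilon$, and
$$C\mu^2S\,\kappa^{-1/2}D_\tau^{1/2}\le cD_\tau+C\mu^4\kappa^{-1}S^2\le cD_\tau+C(1+L)\mathcal F .$$
In both cases $\mathcal F'\le C(1+L)\mathcal F+Cf_\tau^2$. As $\mathcal F(0)=0$,

$$
E_\tau^{1/2}+\mu\|n_\tau\|_{L^\infty}\le Cf_\tau e^{CLt}. \tag{25}
$$

**Step 2: existence and (4).** Take $\tau=\sigma$, so that $f_\sigma=\delta\kappa^{\nu-1/2}$. Since $\mu\ge\kappa^{\alpha-1}$ and $\alpha\ge3/2$, (25) gives

$$
\kappa^{-1}\|n_\sigma\|_{L^2}+\kappa^{-1/2}\|n_\sigma\|_{L^\infty}\le C\delta\kappa^{\nu-\alpha}e^{CLt}=C\kappa^\nu L^\alpha e^{CLt}. \tag{26}
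$$

If $\nu>0$ and $c_0$ is small, (2) gives $e^{CLT}\le(2/\kappa)^{\nu/2}$. If $\nu=0$, then $L\le c_0$. In both cases, for $c_0$ small,

$$
\kappa^\nu L^\alpha e^{CLT}\le C'c_0^\alpha,\qquad \kappa^\nu(1+L)e^{CLT}\le C', \tag{27}
$$

with $C'$ independent of $c_0$ and $\kappa$.

For $c_0$ small, (26) thus improves both inequalities in (17) by a factor $2$. The norms in (17) are continuous in time and vanish at $t=0$. While (17) holds, Fact A with $\theta=\sigma$ extends the solution by a fixed time step. Hence the solution exists and satisfies (17) on all of $[0,T]$.

Since $\|(\eta,w)\|_\sigma\le C\kappa^{-1/2}n_\sigma$, estimate (4) follows from (26) and (15).

**Step 3: a uniform bound on the averages.** Since $f_{s-1}=\delta$, (25) gives
$$E_{s-1}^{1/2}+\mu\|n_{s-1}\|_{L^\infty}\le C\delta e^{CLt}.$$
By interpolation and (11), for almost every $r$,
$$\|\eta\|_\sigma\le\|\eta\|_{s-1}^{2\nu}\|\eta\|_s^{1-2\nu}\le C\kappa^{\nu-1}n_{s-1}.$$

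Now use (20) with $\tau=\sigma-1\le s-1$. By (24) and (27), its last term is at most
$$
C\delta\kappa^{\nu-1}E_{s-1}^{1/2}\|n_{s-1}\|_{L^\infty}\le C\kappa^\nu(1+L)e^{CLT}\delta^2\le C\delta^2 .
$$
Thus $E_{\sigma-1}'\le CE_{\sigma-1}+C\delta^2$, and so $E_{\sigma-1}\le C\delta^2$. Together with (15) and (19), this gives

$$
\|(\Pi h-h_*,\ \Pi u-u_*)\|_{\infty,\sigma-1}\le C\delta. \tag{28}
$$

**Step 4: individual isopycnals.** Let $r,r'$ belong to the same layer $I_j$. Since $K_*h_x$ is layered and $\|h_x\|_{\infty,\sigma-1}\le C$, (9) gives
$$\|Kh_x(r)-Kh_x(r')\|_{\sigma-1}\le C\big(\omega(r)+\omega(r')\big).$$
The initial values of $(h,u)(r)$ and $(h,u)(r')$ differ by at most $d(r)+d(r')$ in $\|\cdot\|_{s+1}$.

Apply the estimate for $m_\tau$ in Lemma 4 to these two solutions of (8), with $\theta=\theta'=\sigma$ and $\tau=\sigma-1$. We obtain
$$\|u(r)-u(r')\|_{\sigma-1}+\|h(r)-h(r')\|_{\sigma-2}\le C\big(\omega(r)+\omega(r')\big).$$
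Averaging over $r'\in I_j$ and adding (28) proves (3). ∎

*Remark.* In [ABD], the pointwise term of the error bound is $d_s(r)$, defined like $d(r)$ but with $\|\cdot\|_s$. Repeating the proof of (15) with $\theta=\tau=s$ gives $\|(\tilde h-h_*,\tilde u-u_*)(r)\|_s\le C\kappa^{-1/2}(d_s(r)+\delta)$. Combined with (26) for $\sigma=s$, this yields their inequality with $e^{CT/\kappa}$ replaced by $\kappa^{-\alpha}$.

## 5. Proof of Theorem 2

A bilayer at rest satisfies (H1), and it satisfies (H2) with $\lambda=0$ because $\rho_1<\rho_2$. In this section, $c$ and $C$ depend only on the bilayer and on $s$.

Linearize (1) at a steady state $h=1$, $u=\bar u(r)$. Look for modes $(\hat\eta,\hat w)(r)e^{ik(x-at)}$, and put $\xi=\kappa k$. The linearized equations become

$$
\hat w=(a-\bar u+i\xi)\hat\eta,\qquad K\hat\eta=X\hat\eta,\qquad X(r):=(a-\bar u)(a-\bar u+i\xi). \tag{29}
$$

The growth rate of such a mode is $\xi\operatorname{Im}a/\kappa$.

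**Lemma 6.** Let $\alpha\in\{3/2,2\}$. For every small $\ell>0$ there are smooth profiles $\rho>0$ and $\bar u$, with $\rho'<0$ if $\alpha=3/2$, such that
$$\|(\rho,1/\rho,\bar u)\|_{L^\infty}\le C,\qquad \|(\rho-\rho_*,\bar u)\|_{L^1}\le C\ell,$$
and (29) has a nonzero smooth solution with
$$c\ell^{1/3}\le\xi\le C,\qquad |a|\le C,\qquad \xi\operatorname{Im}a\ge c\ell^{1/\alpha}.$$

*Proof.* Write $H_j=|I_j|$. We first construct piecewise constant profiles.

*Case $\alpha=3/2$: a thin jet at the internal wave speed.* Let $\varrho=\rho_1/\rho_2$, $q=(1-\varrho)H_1$, and
$$P(X)=X^2-X+qH_2 .$$
Then $P(0)>0$ and $P(q)=-\varrho qH_1<0$. So $P$ has a simple root $a_0^2\in(0,q)$, with $a_0>0$.

Take $\rho=\rho_*$ and $\bar u=a_0\mathbf 1_J$, where $J\subset I_2$ is an interval of length $\ell$. Let $X_J$ and $X_0$ be the values of $X$ on and off $J$. We seek $\hat\eta=p_j/X$ on $I_j$, with constants $p_1,p_2$. Put
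$$g_1=H_1/X_0,\qquad g_2=(H_2-\ell)/X_0+\ell/X_J.$$
Then $K\hat\eta=X\hat\eta$ reads
$$p_1=g_1p_1+g_2p_2,\qquad p_2=\varrho g_1p_1+g_2p_2 .$$
There is a nonzero solution if $(1-g_1)(1-g_2)=\varrho g_1g_2$, that is, if
$$X_J\,P(X_0)=\ell\,(X_0-X_J)(X_0-q).$$

Set $a=a_0+\ell^{1/3}z$ and $\xi=\ell^{1/3}b$. Then
$$X_J=\ell^{2/3}z(z+ib),\qquad X_0=a_0^2+\ell^{1/3}a_0(2z+ib)+X_J .$$
After division by $\ell$, the equation is polynomial in $(z,b,\ell^{1/3})$. At $b=\ell=0$ it becomes
$$2a_0P'(a_0^2)\,z^3=a_0^2(a_0^2-q).$$
Both coefficients are real and nonzero, so there is a simple root with positive imaginary part. By the implicit function theorem, for a fixed small $b>0$ and all small $\ell$, there is a root with $|z|\le C$ and $\operatorname{Im}z\ge c$. Then $X_0,X_J\neq0$ and $\xi\operatorname{Im}a\ge c\ell^{2/3}$.

*Case $\alpha=2$: a thin heavy sheet.* Let $J$ be the interval of length $\ell$ centred in $I_2$, and put $H=(H_2-\ell)/2$. Take $\bar u=0$ and $\rho=\rho_*+\rho_2\mathbf 1_J$. Define
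$$
g=\begin{cases}0&\text{on }I_1,\\ -(H-\ell^{1/2})/H&\text{on the part of }I_2\text{ above }J,\\ -\ell^{-1/2}&\text{on }J,\\ 1&\text{below }J.\end{cases}
$$
The function $\Gamma(r)=\int_{-1}^rg$ vanishes at both ends of $I_2$ and on $I_1$. Hence
$$\int_I\rho\,gKg=\int_I\rho\,(\Gamma^2)'=\rho_2\big[(H-\ell^{1/2})^2-H^2\big]\le-c\ell^{1/2},$$
while $\int_I\rho g^2\le C$.

The operator $K$ is compact and self-adjoint on $L^2(\rho\,dr)$, with norm at most $C$. It therefore has an eigenvalue $-2\xi^2$ with $c\ell^{1/4}\le\xi\le C$. Take $a=i\xi$. Then $X=-2\xi^2$ and $\xi\operatorname{Im}a\ge c\ell^{1/2}$.

*Smoothing.* Fix $\ell$ and $\xi$. For $\operatorname{Im}a>0$, the operator $KX^{-1}$ is Hilbert–Schmidt on $L^2(I)$. The regularized determinant $\Delta(a)=\det_2(1-KX^{-1})$ (see [Si, Chapter 9]) is holomorphic in $a$ and tends to $1$ as $\operatorname{Im}a\to\infty$. It vanishes exactly when (29) has a nonzero solution.

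Approximate $(\rho,\bar u)$ almost everywhere by smooth profiles, keeping $\rho,1/\rho,\bar u$ uniformly bounded, and with $\rho'<0$ in the first case. By dominated convergence, $KX^{-1}$ converges in Hilbert–Schmidt norm, locally uniformly in $a$. So $\Delta$ converges locally uniformly, and the zero found above persists by Hurwitz's theorem. A sufficiently close approximation satisfies all the stated bounds. Finally, $\hat\eta=X^{-1}K\hat\eta$ is smooth by iteration. ∎

**Construction of the solutions.** Apply Lemma 6 with $\ell=c\delta$, chosen so that $\int_I(|\rho-\rho_*|+|\bar u|)\le\delta/2$. Normalize $\|\hat\eta\|_{L^\infty}=1$, so that $|\hat w|\le C$.

We have $|X|\ge\xi\operatorname{Im}a\ge c\ell^{2/3}$ and $|K\hat\eta|\le C\|\hat\eta\|_{L^1}$. Hence $\|\hat\eta\|_{L^1}\ge c\ell^{2/3}$. Since $|\hat w|\ge\xi|\hat\eta|$,

$$
\|\hat w\|_{L^1}\ge c\delta. \tag{30}
$$

Let $k=\xi/\kappa$ and $A_0=c_3\delta\kappa^{s+2}$, with $c_3$ small. Fix a real $\chi\in C_c^\infty(\mathbb R)$ with $\|\chi\|_{L^2}=1$, and put $\chi_R(x)=R^{-1/2}\chi(x/R)$. Define
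$$
\phi=A_0\chi_R\operatorname{Re}\Big(\frac{\hat\eta}{ik}e^{ik(x-at)}\Big),\qquad h^R=1+\phi_x,\qquad u^R=\bar u+\frac{\kappa\phi_{xx}-\phi_t-\bar u\phi_x}{1+\phi_x}.
$$

We keep $\kappa,\delta,T$ fixed and let $R\to\infty$. The $O(\cdot)$ terms below may depend on these fixed parameters, and are uniform in $t\le T$ and $r$.

The pair $(h^R,u^R)$ satisfies the mass equation exactly. For every $m$, the perturbation $(h^R-1,u^R-\bar u)$ is $O(1)$ in $H^m$ and $O(R^{-1/2})$ in $W^{m,\infty}$. So every nonlinear term is $O(R^{-1/2})$ in $H^m$. Every term in which a derivative falls on $\chi_R$ is $O(R^{-1})$ in $H^m$. By (29), it follows that

$$
(h^R-1,\ u^R-\bar u)=A_0\chi_R\operatorname{Re}\big((\hat\eta,\hat w)e^{ik(x-at)}\big)+O(R^{-1/2})\quad\text{in }H^m, \tag{31}
$$

and that $(h^R,u^R)$ solves (8) with a force equal to $Kh^R_x+O(R^{-1/2})$ in $H^m$.

Take $(h^0,u^0)=(h^R,u^R)|_{t=0}$. Since $k\le C/\kappa$, for $c_3$ small and $R$ large we have $h^0\ge1/2$ and
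$$\|(h^0-1,u^0-\bar u)\|_{\infty,s+2}\le\delta/2 .$$
Thus (H3) holds with a fixed $M$.

Let $(h,u)$ be the solution of (1) with these data. Compare it with $(h^R,u^R)$ by Lemma 4, with $\theta=\tau=s$. As long as $\|n_s\|_{L^\infty}\le c\kappa^{1/2}$, the lemma applies with $B$ independent of $R$. Then (11), (12) and Lemma 3 give
$$\|n_s(t)\|_{L^\infty}\le O(1)\int_0^t\|n_s\|_{L^\infty}\,dt'+O(R^{-1/2}).$$
By Gronwall's lemma, continuity and Fact A, the solution exists on $[0,T]$ for $R$ large, and $\|u-u^R\|_{\infty,s}=O(R^{-1/2})$.

Finally, for $R$ large, the Riemann–Lebesgue lemma gives $\|\chi_R\operatorname{Re}(ze^{ikx})\|_{L^2}\ge|z|/2$ for all $z\in\mathbb C$. By (30) and (31),
$$
\|u(t)-\bar u\|_{1,0}\ \ge\ \tfrac12A_0\|\hat w\|_{L^1}e^{t\xi\operatorname{Im}a/\kappa}-O(R^{-1/2})\ \ge\ c\,\delta^2\kappa^{s+2}e^{ct\delta^{1/\alpha}/\kappa}
$$
once $R$ is large enough. This is (5). ∎
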